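\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cA{\mathcal A}

\begin{document}

\title[Aperiodic subshifts on mapping tori]
{Strongly aperiodic subshifts of finite type on mapping tori of free and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mapping torus of an injective endomorphism of a non-trivial finitely generated free group admits a strongly aperiodic subshift of finite type. So does the mapping torus of an automorphism of a non-trivial torsion-free hyperbolic group.
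\end{abstract}

\maketitle

\section{Introduction}

A subshift of finite type (SFT) on a group is \emph{strongly aperiodic} if it is non-empty and the group acts freely on it. We prove the following theorem.

\begin{thmA}\label{Main}
Let $N$ be a non-trivial torsion-free hyperbolic group and let $\phi:N\to N$ be an injective homomorphism. If $N$ is free or $\phi$ is surjective, then the mapping torus
\[
G=\langle N,t\mid t^{-1}nt=\phi(n)\ \ (n\in N)\rangle
\]
admits a strongly aperiodic subshift of finite type.
\end{thmA}

Berger \cite{Berger} constructed the first aperiodic SFT, on $\Z^2$, and it is an open problem to determine which groups admit a strongly aperiodic one. A finitely generated group that does so has at most one end (Cohen \cite{Cohen}), and if it is recursively presented then its word problem is solvable (Jeandel \cite{Jeandel}). These have been conjectured to be the only obstructions; see \cite[Conjecture 1]{ABH}. Theorem \ref{Main} settles the conjecture for free-by-cyclic groups, for ascending HNN extensions of finitely generated free groups, and for torsion-free hyperbolic-by-cyclic groups. We record two consequences.

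\begin{corA}\label{CorCyclic}
If $N$ is an infinite, virtually torsion-free hyperbolic group, then every semidirect product $N\rtimes\Z$ admits a strongly aperiodic SFT. In particular, $F_r\rtimes_\phi\Z$ does, for all $r\ge1$ and all $\phi\in{\rm Aut}(F_r)$.
\end{corA}

\begin{corA}\label{CorExt}
Let $1\to N\to H\to Q\to1$ be exact, where $N$ is a non-trivial torsion-free hyperbolic group and $Q$ is finitely generated. If $Q$ has an element of infinite order and admits a strongly aperiodic SFT (for example, if $Q=\Z^d$ with $d\ge2$), then $H$ admits a strongly aperiodic SFT.
\end{corA}

Several cases of Theorem \ref{Main} were known. When $G$ is itself hyperbolic, it is covered by the theorem of Cohen, Goodman-Strauss and Rieck \cite{CGR}. When $\phi$ is an automorphism of finite order in ${\rm Out}(N)$, the group $G$ is virtually a direct product; such products were treated by Jeandel \cite{Jeandel}, by Aubrun, Bitar and Huriot-Tattegrain \cite{ABH}, and in general by Barbieri, Sablik and Salo \cite{BSS}. When $N=\Z$ one obtains the solvable Baumslag--Solitar groups, for which see Esnay and Moutot \cite{EM}. Barbieri and Sablik \cite{BS} dealt with semidirect products whose kernel is $\Z^2$. These results do not apply to a general mapping torus, in which some conjugacy classes may be fixed by $\phi$ while others grow polynomially or exponentially. They do not apply, for instance, to Gersten's group, defined by $a\mapsto a$, $b\mapsto ba$, $c\mapsto ca^2$.

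Our construction is based on an idea of Kari \cite{Kari}. In his tilings of $\Z^2$ each row carries a real number, namely the average of its digits. Local rules force this number to be multiplied by one of two constants as one moves to the next row, and no non-empty product of these constants is $1$. The idea was carried to Baumslag--Solitar groups in \cite{AK,EM,ABH} and to products with $\Z$ in \cite{Jeandel}. Incommensurable growth rates are also the source of aperiodicity in \cite{CG,CGR}.

In a mapping torus the rows are the cosets of $N$. Passing from one row to the next stretches some segments and shrinks others, so averages with respect to word length do not transform in any uniform way. We therefore let each row carry its own measure of length, and encode the real number as the ratio of the variations of two monotone functions. The measure of length is pulled back from an $\R$-tree on which $\phi$ acts as a similarity, and bounded cancellation is what allows us to make it monotone. This rules out all periods with non-zero exponent sum in $t$.

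Periods in $N$ need a second argument, because our measure of length may vanish along their axes. We use train tracks to find a finite list of words along which it can be forced not to vanish, and which eventually appear in the $\phi$-iterates of every element that is hyperbolic in the tree. The remaining elements are conjugate into finitely many smaller mapping tori, and we finish by induction.

Sections \ref{s:exclude} and \ref{s:rows} are preparatory. The subshift is defined in Section \ref{s:layouts}, where we also restrict its periods; no trees are needed for this. In Section \ref{s:existence} we show that a suitable tree makes the subshift non-empty. Section \ref{s:trees} supplies the trees and the lists of words, and Section \ref{s:end} contains the induction.

\section{Excluding Periods}\label{s:exclude}

Let $H$ be a group and $\cA$ a finite set. Then $H$ acts on $\cA^H$ by $(g\omega)(x)=\omega(g^{-1}x)$. A subset $X\subset\cA^H$ is an \emph{SFT} if there are a finite set $D\subset H$ and a set of allowed patterns in $\cA^D$ such that $\omega\in X$ if and only if $d\mapsto\omega(xd)$ is allowed for every $x\in H$.

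\begin{definition}
A subset $U\subset H$ is \emph{excluded} in $H$ if there is a non-empty SFT on $H$ in which no element of $U$ fixes a point.
\end{definition}

Thus $H$ admits a strongly aperiodic SFT precisely when $H\smallsetminus\{1\}$ is excluded. The following facts are standard; the last is due to Carroll and Penland \cite{CP}.

\begin{lemma}\label{l:exclude}
Let $H$ be a finitely generated group.
\begin{enumerate}
\item A finite union of excluded sets is excluded.
\item If $U$ is excluded in a subgroup $H_0\le H$, then the union of the $H$-conjugates of $U$ is excluded in $H$.
\item If $M$ is a finitely generated normal subgroup and $H/M$ admits a strongly aperiodic SFT, then $H\smallsetminus M$ is excluded.
\item If a subgroup of finite index admits a strongly aperiodic SFT, then so does $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the product of the subshifts. For (2), impose the local rules of the $H_0$-subshift on each left coset of $H_0$. The resulting SFT is non-empty, and if $gug^{-1}$ fixes $\omega$ then $u$ fixes the restriction of $g^{-1}\omega$ to $H_0$. For (3), pull the subshift back to $H$; being constant on the cosets of $M$ is a local condition because $M$ is finitely generated. Finite groups admit strongly aperiodic SFTs, so (4) follows from (1), (2) and (3), with $M$ the normal core of the subgroup.
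\end{proof}

We shall use two existence theorems.

\begin{theorem}[\cite{CGR}]\label{t:CGR}
Every one-ended hyperbolic group admits a strongly aperiodic SFT.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{BSS}}]\label{t:BSS}
If $H_1$ and $H_2$ are infinite finitely generated groups with solvable word problem and $H_1$ is non-amenable, then $H_1\times H_2$ admits a strongly aperiodic SFT.
\end{theorem}

\section{The Geometry of Rows}\label{s:rows}

\begin{convention}
From now on $N$, $\phi$ and $G$ are as in Theorem \ref{Main}. We fix a finite symmetric generating set $\cS$ for $N$ and write $\Gamma$ for the Cayley graph. We also fix an integer $\delta\ge2$ such that geodesic triangles in $\Gamma$ are $\delta$-thin: points with the same image in the comparison tripod are at most $\delta$ apart. We use basic hyperbolic geometry \cite[III.H and III.$\Gamma$]{BH} without further reference.
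\end{convention}

\subsection{Rows}

Let $\chi:G\to\Z$ be the exponent sum in $t$. Every element of $G$ has the form $t^ant^{-b}$ with $a,b\ge0$ and $n\in N$. In particular, every element of $\ker\chi$ is conjugate into $N$.

A \emph{row} is a coset $E=gN$, and its \emph{level} is $\chi(g)$. Joining $x$ to $xs$ for each $s\in\cS$ makes each row into a copy of $\Gamma$, and $G$ permutes the rows by label-preserving isometries. Distances, geodesics and Lipschitz constants in a row always refer to this graph.

Right multiplication by $t$ maps the row $gN$ into the row $gtN$, by $gn\mapsto gt\phi(n)$. This map is a quasi-isometric embedding, because $\phi$ is an automorphism or an injective endomorphism of a free group.

We write $E_i=t^iN$. For $i\ge0$, each $n\in N$ preserves $E_i$ and acts on it as $\phi^i(n)$ acts on $\Gamma$. Hence
\begin{equation}\label{e:shift}
t^ant^{-b}E_i=E_{i+a-b}\qquad\text{for all } i\ge b.
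\end{equation}

\subsection{Height functions}

We need local rules that direct a row towards a single point. The following is a version of the coding of horofunctions due to Gromov and to Coornaert and Papadopoulos \cite{CoP}, which is also used in \cite{CGR}.

\begin{definition}
A \emph{height function} on a row $E$ is a map $h:E\to\Z$ such that for each $x\in E$ there is $z\in E$ for which $h-d(\cdot,z)$ is constant on the ball of radius $2\delta+1$ about $x$. An edge-path is \emph{descending} if $h$ drops by $1$ along each of its edges. A function $E\to\R$ is \emph{monotone} if it is non-increasing along every descending path.
\end{definition}

Height functions are $1$-Lipschitz, so descending paths are geodesics.

\begin{lemma}\label{l:sink}
Either all maximal descending paths in $E$ end at the same vertex, or they are all infinite and converge to the same point of $\partial E$.
\end{lemma}

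\begin{proof}
Let $\alpha$ and $\alpha'$ be maximal descending paths from $x$ and $y$. Suppose first that $h(x)=h(y)$ and $d(x,y)\le\delta$, and let $z$ be the vertex associated to $x$ in the definition. Then $d(x,z)=d(y,z)$. Within distance $2\delta$ of $x$, the descending edges are exactly the edges that lead towards $z$. So if $d(x,z)\le\delta$, both paths end at $z$. Otherwise their first $\delta$ edges are initial segments of geodesics to $z$, and thinness gives $d(\alpha(\delta),\alpha'(\delta))\le\delta$. Repeating the argument, we see that the two paths end at the same vertex or are asymptotic rays.

If $x$ and $y$ are adjacent and $h(x)=h(y)+1$, we reach the same conclusion after deleting the first edge of $\alpha$, since $\delta\ge2$. The lemma follows because $E$ is connected.
\end{proof}

We call this vertex or boundary point the \emph{sink} of $h$.

\subsection{Variation}

Choose a geodesic $[x,y]$ for each pair of vertices in a row $E$. For $M:E\to\R$, define
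\[
V_M(x,y)=M(x)+M(y)-2\min_{[x,y]}M .
\]
Note that $V_M(x,y)\ge|M(x)-M(y)|$, and that $V_M$ is unchanged if a constant is added to $M$.

\begin{lemma}\label{l:additive}
If $M$ and $M'$ are Lipschitz and are monotone for the same height function, then $V_{M+M'}-V_M-V_{M'}$ is bounded on $E\times E$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:sink}, $[x,y]$ and maximal descending paths from $x$ and $y$ form a geodesic triangle, possibly with an ideal vertex. So these paths have initial segments, ending at vertices $x'$ and $y'$ a bounded distance apart, whose union is at bounded Hausdorff distance from $[x,y]$. The bounds depend only on $\delta$. Hence $\min_{[x,y]}M=M(x')+O(1)$, and likewise for $M'$ and $M+M'$.
\end{proof}

\section{Layouts and Their Periods}\label{s:layouts}

In this section we define a family of SFTs on $G$, depending on a positive integer $K$ and a finite set $W$ of words in $\cS$. We postpone the question of whether they are empty.

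\subsection{The subshift}

\begin{definition}\label{d:layout}
A \emph{$(K,W)$-layout} consists of three functions $h,A,B:G\to\Z$ and, for each row $E$, a number $c_E\in\{2,\frac13\}$ and a power of two $\rho_E\in[1,K]$. We write
\[
R=A+B,\qquad P=6A+B,
\]
and require the following for every row $E$.
\begin{enumerate}
\item[(L1)] On $E$, the map $h$ is a height function, and $A$ and $B$ are monotone and $K$-Lipschitz.
\item[(L2)] For each $x\in E$ there is $y\in E$ with $d(x,y)\le K$ and $R(y)>R(x)$.
\item[(L3)] Each of the functions
\[
x\mapsto P(xt)-\rho_EP(x),\qquad x\mapsto R(xt)-\rho_Ec_ER(x)
\]
maps $E$ into an interval of length $K$.
\item[(L4)] If a descending path in $E$ from $x$ to $y$ is labelled by a word in $W$, then $R(y)<R(x)$.
\end{enumerate}
\end{definition}

One should think of $P$ as the measure of length on the row, and of $V_R/V_P$ as the number that the row carries.

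We encode a layout by recording three things at each $x\in E$: the labels $c_E$ and $\rho_E$; the increments of $h$, $A$ and $B$ from $x$ to $xs$, for each $s\in\cS$; and the values at $x$ of the two functions in (L3), each normalised to have minimum $0$ on $E$. These last values lie in $\frac13\Z\cap[0,K]$, so the alphabet is finite.

Let $X(K,W)$ be the SFT on this alphabet defined by the following rules.
\begin{itemize}
\item The labels at $x$ and $xs$ agree.
\item The increments sum to zero around the words $ss^{-1}$ and around the relators of a fixed finite presentation of $N$.
\item The increments satisfy (L1), (L2) and (L4). Each of these conditions involves only the increments in a ball of bounded radius.
\item The last two entries change from $x$ to $xs$ by the amounts that the increments prescribe. This is a local rule because $xst=xt\phi(s)$, so that $P(xst)-P(xt)$ and $R(xst)-R(xt)$ are sums of increments along a fixed word for $\phi(s)$.
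\end{itemize}

Every layout gives a point of $X(K,W)$. Conversely, integrating the increments in a point of $X(K,W)$ gives a layout, in which $h$, $A$ and $B$ are determined up to an additive constant on each row.

\subsection{Periods of non-zero exponent sum}

Given a layout, we write $c_i$ and $\rho_i$ for the labels of $E_i$.

\begin{lemma}\label{l:product}
In every layout, $\frac16\le c_0c_1\cdots c_{k-1}\le6$ for all $k\ge1$. Consequently the sequence $(c_i)_{i\ge0}$ is not eventually periodic, and $c_i=\frac13$ for infinitely many $i$.
\end{lemma}

\begin{proof}
By (L2) there is a sequence $y_m\in N$ with $R(y_m)\to\infty$. For $i\ge0$ put
\[
p_i(m)=V_P(t^i,y_mt^i),\qquad r_i(m)=V_R(t^i,y_mt^i).
\]
Then $r_0(m)\to\infty$. In what follows $i$ is fixed and $m\to\infty$.

Lemma \ref{l:additive} gives $V_R=V_A+V_B+O(1)$ and $V_P=6V_A+V_B+O(1)$ on $E_i$. Since $V_A,V_B\ge0$,
\begin{equation}\label{e:compare}
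r_i(m)-O(1)\le p_i(m)\le6r_i(m)+O(1).
\end{equation}
Right multiplication by $t$ sends $[t^i,y_mt^i]$ to a quasi-geodesic, which is at bounded Hausdorff distance from $[t^{i+1},y_mt^{i+1}]$. As $P$ and $R$ are Lipschitz, (L3) gives
\[
p_{i+1}(m)=\rho_ip_i(m)+O(1),\qquad r_{i+1}(m)=\rho_ic_ir_i(m)+O(1).
\]
Thus all of these quantities tend to infinity. Pass to a subsequence along which $r_0(m)/p_0(m)$ converges, to $\theta$ say. Then $r_k(m)/p_k(m)$ converges to $c_0\cdots c_{k-1}\theta$. By \eqref{e:compare}, both limits lie in $[\frac16,1]$, and the first assertion follows.

If $(c_i)$ were eventually periodic, the product over a period would be $2^a3^{-b}\neq1$, and the partial products would tend to $0$ or $\infty$. In particular the sequence is not eventually equal to $2$.
\end{proof}

\subsection{Periods in $N$}

Each non-trivial element of $N$ fixes exactly two points of $\partial\Gamma$.

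\begin{definition}
The set $W$ \emph{detects} $n\in N\smallsetminus\{1\}$ if there is $i\ge0$ such that every geodesic ray in $\Gamma$ converging to a fixed point of $\phi^i(n)$ has infinitely many subpaths labelled by words in $W$.
\end{definition}

\begin{proposition}\label{p:periods}
Suppose that $g\in G$ fixes a point of $X(K,W)$. Then $\chi(g)=0$, and $g$ is not an element of $N$ that is detected by $W$.
\end{proposition}

\begin{proof}
Consider a layout associated to the fixed point. Then $c_{gE}=c_E$ for every row $E$. If $\chi(g)\ne0$, then \eqref{e:shift} shows that $(c_i)$ is eventually periodic, contrary to Lemma \ref{l:product}.

Now suppose that $g=n\in N$ is detected by $W$. For each $j\ge0$, the element $n$ preserves $E_j$ and the increments of $R$. So there is an integer $\tau_j$ with $R(nx)=R(x)+\tau_j$ for all $x\in E_j$. Applying (L3) at the points $n^kx$ and letting $k\to\infty$, we get
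\begin{equation}\label{e:tau}
\tau_{j+1}=\rho_jc_j\tau_j .
\end{equation}

Let $i$ be as in the definition of detection. Since $n$ preserves the descending edges of $E_i$, it fixes the sink, which is therefore one of the two fixed points of $n$ in $\partial E_i$. Take a descending ray in $E_i$. It has infinitely many subpaths labelled by words in $W$, so $R\to-\infty$ along it, by (L1) and (L4). On the other hand, the ray stays within a bounded distance of an $\langle n\rangle$-orbit. Hence $\tau_i\neq0$.

By \eqref{e:tau}, the $3$-adic valuation of the non-zero integer $\tau_j$, for $j\ge i$, never increases, and it drops whenever $c_j=\frac13$. By Lemma \ref{l:product} this happens infinitely often, which is absurd.
\end{proof}

\section{From Trees to Layouts}\label{s:existence}

A map $F$ from a geodesic space, or from the vertices of a graph, to an $\R$-tree has \emph{cancellation at most $\beta$} if $F(y)$ is within $\beta$ of $[F(x),F(z)]$ whenever $y$ lies on a geodesic from $x$ to $z$. If such a $\beta$ exists, then $F$ has \emph{bounded cancellation}.

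\begin{definition}\label{d:scaling}
A \emph{scaling tree} for $\phi$ is an $\R$-tree $T$ with an isometric action of $N$, a basepoint $o$, a number $\lambda\ge1$ and a map $\psi:T\to T$, such that
\begin{enumerate}
\item $\psi(np)=\phi(n)\psi(p)$ and $d(\psi p,\psi q)=\lambda\,d(p,q)$ for all $n\in N$ and $p,q\in T$;
\item some element of $N$ is hyperbolic in $T$; and
\item the orbit map $n\mapsto no$, defined on the vertices of $\Gamma$, has bounded cancellation.
\end{enumerate}
\end{definition}

We do not require $\psi$ to be surjective. Fix a scaling tree for the rest of this section. Let $\beta$ be a cancellation bound for the orbit map and let $L=\max_{s\in\cS}d(o,so)$.

\subsection{An almost monotone function}

For $k\ge0$, let $t^kT$ be a copy of $T$ with its metric multiplied by $\lambda^{-k}$. Embed $t^kT$ isometrically in $t^{k+1}T$ by identifying $t^kp$ with $t^{k+1}\psi(p)$. The union is an $\R$-tree containing $T$, and $G$ acts on it by
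\[
n\cdot t^kp=t^k\phi^k(n)p,\qquad t\cdot t^kp=t^{k+1}p .
\]
Each $g\in G$ multiplies distances by $\lambda^{-\chi(g)}$.

Define $b(g)=d(o,go)$. In each row $E$, of level $i$ say, choose a vertex $z_E$ with $b(z_E)\le\inf_Eb+\lambda^{-i}$. \emph{In this section and the next, $E$ carries the height function $h=d(\cdot,z_E)$.}

For $i\in\Z$, let $\mu_i$ be the integer power of $2$ with $\lambda^i\le\mu_i<2\lambda^i$, and put $\rho_i=\mu_{i+1}/\mu_i$. This is a power of $2$ in $[1,2\lambda]$. Define
\[
u(g)=\mu_{\chi(g)}\,b(g).
\]

\begin{lemma}\label{l:u}
Let $C=2(\beta+L+1)$, and let $x$ lie in a row $E$ of level $i$.
\begin{enumerate}
\item The function $u$ is $2L$-Lipschitz on $E$, and $|u(xt)-\rho_iu(x)|\le2\lambda\,d(o,to)$.
\item For each $J$ there is $J'$, independent of $x$ and $E$, such that some $y\in E$ has $d(x,y)\le J'$ and $u(y)\ge u(x)+J$.
\item If the path from $x$ labelled $w$ is descending, then
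\[
u(x)-u(xw)\ge\mu_i\lambda^{-i}\big(d(o,wo)-C\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\lambda^{-i}$, so that $1\le\mu_i\Lambda<2$. For any $a\in G$ we have $|b(xa)-b(x)|\le d(xao,xo)=\Lambda\,d(o,ao)$, which gives (1).

For (2), fix $n\in N$ that is hyperbolic in $T$, with translation length $\ell>0$ and with axis at distance $d_0$ from $o$. If $p$ is the midpoint of a segment of length $2r$ in a tree, then one endpoint is further from $o$ than $p$ is, by $r$. Applying this in the translate of the axis by $x$, we see that
\[
\max\{b(xn^k),b(xn^{-k})\}\ge b(x)+\Lambda(k\ell-2d_0).
\]
It suffices to take $k$ large.

For (3), put $y=xw$ and $z=z_E$. Then $y$ lies on a geodesic from $x$ to $z$. Let $q$ be the point of $[xo,zo]$ closest to $o$. Every point of $[xo,zo]$ is within $L\Lambda$ of the image of a vertex of that geodesic, so the choice of $z$ gives $d(o,q)\ge b(z)-(L+1)\Lambda$. In other words $d(q,zo)\le(L+1)\Lambda$. Hence every $p\in[xo,zo]$ satisfies
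\[
b(x)-d(o,p)\ge d(xo,p)-2(L+1)\Lambda .
\]
Some such $p$ is within $\beta\Lambda$ of $yo$. Therefore $b(x)-b(y)\ge d(xo,yo)-C\Lambda$, which is (3).
\end{proof}

\subsection{Potentials and steep words}

\begin{definition}
A \emph{potential} is a function $v:G\to\R$ that is monotone on every row and is such that $v-u$ is bounded on $G$. A finite set of words $W$ is \emph{steep} if there is a potential that drops by at least $1$ along every descending path labelled by a word in $W$.
\end{definition}

\begin{lemma}\label{l:steep}
A finite set of words $W$ is steep if $d(o,wo)\ge3C+1$ for all $w\in W$. In particular, the empty set is steep.
\end{lemma}

\begin{proof}
Let $v(x)$ be the maximum of $u$ over the endpoints of the descending paths from $x$, including the trivial path. Then $v$ is monotone, and Lemma \ref{l:u}(3) gives $u\le v\le u+2C$. Along a descending path labelled by a word in $W$, the same lemma shows that $u$ drops by at least $2C+1$. So $v$ drops by at least $1$.
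\end{proof}

\begin{proposition}\label{p:main}
Suppose that $\phi$ has a scaling tree, and let $W$ be a steep set of words. Then
\[
\{g\in G:\chi(g)\neq0\}\ \cup\ \{n\in N\smallsetminus\{1\}: W\text{ detects }n\}
\]
is excluded in $G$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:periods}, it is enough to construct a $(K,W)$-layout for some $K$.

The map that doubles the points of $[\frac16,\frac12)$ and divides those of $[\frac12,1)$ by $3$ is a bijection of $[\frac16,1)$. Let $(\theta_i)_{i\in\Z}$ be an orbit of this map, and write $\theta_{i+1}=c_i\theta_i$. Let $v$ be a potential that exhibits the steepness of $W$. Give each row of level $i$ the labels $c_i$ and $\rho_i$, the height function $h$ chosen above, and the functions
\[
A=\lfloor3(1-\theta_i)v\rfloor,\qquad B=\lfloor3(6\theta_i-1)v\rfloor .
\]
The coefficients of $v$ are non-negative and bounded, so $A$ and $B$ are monotone and uniformly Lipschitz. Moreover
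\[
15\theta_iv-2<R\le15\theta_iv,\qquad 15v-7<P\le15v .
\]
Since $v-u$ is bounded and $15\theta_i\ge\frac52$, parts (2) and (1) of Lemma \ref{l:u} give (L2) and (L3) for large $K$. Finally, when $v$ drops by at least $1$, the function $R$ drops by more than $\frac52-2$. This gives (L4).
\end{proof}

\section{Finding the Trees and the Words}\label{s:trees}

Our goal in this section is the following.

\begin{proposition}\label{p:trees}
Suppose that $N$ has more than one end. After replacing $\phi$ by a positive power, one of the following holds.
\begin{enumerate}
\item The subgroup $\phi(N)$ lies in a proper free factor of $N$.
\item There is a scaling tree $T$ with trivial arc stabilisers in which every one-ended free factor of $N$ fixes a point, and there is a steep set of words that detects every element that is hyperbolic in $T$.
\end{enumerate}
\end{proposition}

\subsection{Bounded cancellation}

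Let $X$ be a hyperbolic graph on which $N$ acts with finitely many orbits of edges, and let $Y$ be a simplicial $N$-tree without inversions. Let $F:X\to Y$ be an equivariant map that sends vertices to vertices and each edge linearly onto a geodesic, possibly degenerate. For an edge $\varepsilon$ of $Y$, let $Z(\varepsilon)$ be the set of endpoints of those edges of $X$ whose images contain $\varepsilon$. The next lemma is a form of Cooper's bounded cancellation lemma \cite{Cooper}.

\begin{lemma}\label{l:BCC}
If the edge stabilisers of $Y$ are trivial, then the sets $Z(\varepsilon)$ are finite and of uniformly bounded diameter, and $F$ has bounded cancellation. If $X=\Gamma$, the last conclusion also holds when the edge stabilisers are cyclic.
\end{lemma}

\begin{proof}
There are finitely many $N$-orbits of pairs of edges $(e,\varepsilon)$ with $\varepsilon\subset F(e)$. So $Z(\varepsilon)$ is a finite union of orbits of the stabiliser of $\varepsilon$, and it is non-empty for only finitely many orbits of $\varepsilon$. This proves the assertion about diameters. Cyclic subgroups of $N$ are quasiconvex, so in both cases the sets $Z(\varepsilon)$ are uniformly quasiconvex.

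As $F$ is Lipschitz, it suffices to bound cancellation at vertices. Suppose that $y$ lies on a geodesic from $x$ to $z$ and that $F(y)\notin[F(x),F(z)]$. Let $\varepsilon$ be the first edge on the way from this segment to $F(y)$. The geodesic meets $Z(\varepsilon)$ both before and after $y$. Hence $y$ is a bounded distance from $Z(\varepsilon)$, and $F(y)$ is a bounded distance from $\varepsilon$.
\end{proof}

\subsection{Train tracks}

We need only the top stratum of a relative train track map. Collapsing the lower strata gives the following statement.

\begin{theorem}\label{t:TT}
Suppose that $N$ has more than one end. After replacing $\phi$ by a positive power, either $\phi(N)$ lies in a proper free factor of $N$, or there exist
\begin{itemize}
\item a minimal simplicial metric $N$-tree $Y$, not a point, with trivial edge stabilisers,
\item a number $\lambda\ge1$, and
\item a map $f:Y\to Y$ that sends vertices to vertices and satisfies $f(np)=\phi(n)f(p)$,
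\end{itemize}
such that for every $k\ge1$ the restriction of $f^k$ to each edge multiplies distances by $\lambda^k$. If $\lambda=1$, then every edge has length $1$ and $f$ induces a permutation of the $N$-orbits of edges.
\end{theorem}

For automorphisms of free groups this is due to Bestvina and Handel \cite{BeH}. For injective endomorphisms of free groups it is due to Dicks and Ventura \cite{DV}; see also \cite{Mut}. For automorphisms of free products it is due to Francaviglia and Martino \cite[Section 8]{FM}.

We now fix such $Y$, $\lambda$ and $f$, and prove that (2) of Proposition \ref{p:trees} holds. Let $\pi:\Gamma\to Y$ be the equivariant map that extends the orbit map of a vertex linearly over edges. From now on the sets $Z(\varepsilon)\subset N$ are those defined by $\pi$, and $D$ is an integer bounding their diameters. Each vertex of $\Gamma$ lies in only finitely many of these sets. Note also that the one-ended free factors of $N$ fix points of $Y$.

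\subsection{The isometric case}

Suppose that $\lambda=1$. Two edges with the same image under $f$ lie in one orbit, say $e$ and $ne$. Then $\phi(n)$ stabilises an edge, so $n=1$. Thus $f$ is an isometric embedding. By Lemma \ref{l:BCC}, $T=Y$ is a scaling tree, with $\psi=f$ and $o=\pi(1)$.

Lemma \ref{l:steep} is of no use here, since a geodesic may spend arbitrarily long in each vertex group that it visits. We need a potential that registers single edges.

Let $W$ be the set of words $w$ of length $2D+2$ whose first half represents an element of $Z(\varepsilon)$ for some edge $\varepsilon\subset[o,wo]$.

\begin{lemma}\label{l:isometric}
The set $W$ is steep, and it detects every element that is hyperbolic in $T$.
\end{lemma}

\begin{proof}
For $x\in N$, let $\Sigma(x)$ be the set of edges $\varepsilon\subset[o,xo]$ such that every element of $Z(\varepsilon)$ has word length less than $|x|$. On each row $E$ define
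\[
v(z_Ex)=b(z_E)+|\Sigma(x)|\qquad(x\in N).
\]
Under the identification $x\mapsto z_Ex$, the height function on $E$ is word length.

Suppose that $x$ and $y$ are adjacent, that $|y|=|x|-1$, and that $\varepsilon\in\Sigma(y)$. Then $y\notin Z(\varepsilon)$, so $\varepsilon\not\subset[xo,yo]$, and hence $\varepsilon\in\Sigma(x)$. Thus $\Sigma(y)\subset\Sigma(x)$ and $v$ is monotone.

Every edge $\varepsilon$ of $[o,xo]$ lies in the image of some edge of a fixed geodesic from $x$ to $1$. Unless that edge is one of the first $D+1$, we have $\varepsilon\in\Sigma(x)$. So $|\Sigma(x)|$ is within $L(D+1)$ of $d(o,xo)$. Here $u=b$, and by Lemma \ref{l:u}(3) the number $b(z_Ex)-b(z_E)$ is within $C$ of $d(o,xo)$. Hence $v$ is a potential.

Consider a descending path from $x$ to $y$ labelled by a word in $W$. Its midpoint lies in $Z(\varepsilon)$ for some $\varepsilon\subset[xo,yo]$, so the lengths of all elements of $Z(\varepsilon)$ lie strictly between $|y|$ and $|x|$. A geodesic from $y$ to $1$ therefore misses $Z(\varepsilon)$, and $\varepsilon\not\subset[o,yo]$. It follows that $\varepsilon\in\Sigma(x)\smallsetminus\Sigma(y)$. So $W$ is steep.

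Finally, let $n$ be hyperbolic in $T$ and let $\gamma$ be a geodesic ray in $\Gamma$ converging to a fixed point of $n$. Then $\pi\gamma$ converges to an end of the axis of $n$. For each edge $\varepsilon$ of the ray from $\gamma(0)o$ to this end, there is $j$ with $\gamma(j)\in Z(\varepsilon)$, and infinitely many $j$ arise in this way. Outside the interval $[j-D,j+D]$ the ray $\gamma$ misses $Z(\varepsilon)$. So if $j>D$, then $\varepsilon$ separates $\gamma(j-D-1)o$ from $\gamma(j+D+1)o$, and the subpath between these times is labelled by a word in $W$.
\end{proof}

\subsection{The expanding case}

Suppose that $\lambda>1$. We use the limit tree of Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL}, and include the short proofs of its properties because $f$ need not be surjective.

The pseudometrics $\lambda^{-k}d(f^kp,f^kq)$ on $Y$ are non-increasing in $k$. Let $T$ be the metric quotient of their limit. It is connected and $0$-hyperbolic, and hence is an $\R$-tree. The group $N$ acts on $T$ by isometries, and $f$ induces a map $\psi$ as in Definition \ref{d:scaling}(1). The quotient map $Y\to T$ is equivariant and $1$-Lipschitz, and \emph{it is isometric on each path $f^k(e)$}, where $e$ is an edge. Let $o$ be the image of $\pi(1)$.

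\begin{lemma}\label{l:limit}
The tree $T$ is a scaling tree with trivial arc stabilisers.
\end{lemma}

\begin{proof}
For large $k$ the path $f^k(e)$ crosses two translates of some edge in the same direction. The element that carries one to the other is hyperbolic in $T$.

Apply Lemma \ref{l:BCC} to $f$, letting $N$ act on the target through $\phi$. It shows that $f$ has cancellation at most $\beta_0$, say. By induction $f^k$ has cancellation at most $\beta_0(1+\lambda+\dots+\lambda^{k-1})$, so $Y\to T$ has cancellation at most $\beta_0/(\lambda-1)$. Since $\pi$ also has bounded cancellation, so does the orbit map of $o$.

Suppose that $n\neq1$ fixes an arc of $T$. The arc is covered by the images of finitely many edges, so it contains the image of a non-degenerate subsegment $[p,q]$ of an edge. The segment $\sigma_k=[f^kp,f^kq]$ has length $\lambda^kd(p,q)$, and $\phi^k(n)$ moves its endpoints by a distance that is negligible compared to $\lambda^k$. So for large $k$, the element $\phi^k(n)$ translates the middle third of $\sigma_k$ along $\sigma_k$. The translation is non-zero because edge stabilisers are trivial. As $\sigma_k$ embeds isometrically in $T$, it follows that $\phi^k(n)$ is hyperbolic in $T$. But $\phi^k(n)$ fixes the image of the original arc under $\psi^k$, a contradiction.
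\end{proof}

\begin{lemma}\label{l:expanding}
There is a steep set of words that detects every element that is hyperbolic in $T$.
\end{lemma}

\begin{proof}
Let $L'$ bound the lengths of the $\pi$-images of the edges of $\Gamma$. Choose $m$ so that every path $f^m(e)$ has length at least $3C+1+2L'$, and call these paths \emph{tiles}. The set of $N$-translates of tiles consists of finitely many orbits. So there is a number $\ell$ with the following property: if $\varepsilon$ and $\varepsilon'$ are the first and last edges of a translate of a tile, and $x\in Z(\varepsilon)$ and $y\in Z(\varepsilon')$, then $d(x,y)\le\ell$. Since tiles embed isometrically in $T$, such $x$ and $y$ also satisfy $d(xo,yo)\ge3C+1$.

Let $W$ be the set of words $w$ of length at most $\ell$ with $d(o,wo)\ge3C+1$. It is steep by Lemma \ref{l:steep}.

Suppose that $n$ has translation length $\tau>0$ in $T$. Then $\phi^i(n)$ has translation length $\lambda^i\tau$ in $T$, and hence at least $\lambda^i\tau$ in $Y$. Fix a vertex $p\in Y$ and let $r$ be the number of edges in $[p,np]$. The images of these edges under $f^i$ are $r$ geodesics that together cover $[f^ip,\phi^i(n)f^ip]$. So one of them meets the axis of $\phi^i(n)$ in a segment of length at least $\lambda^i\tau/r$. For $i\ge m$ this geodesic is a concatenation of tiles, and tiles have bounded length. Thus for large $i$ the axis of $\phi^i(n)$ in $Y$ contains a tile.

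Let $\gamma$ be a geodesic ray in $\Gamma$ converging to a fixed point of $\phi^i(n)$. Then $\pi\gamma$ covers a half-line of this axis, and so covers infinitely many disjoint translates of the tile. For each of them $\gamma$ meets both $Z(\varepsilon)$ and $Z(\varepsilon')$, and this gives a subpath labelled by a word in $W$. Infinitely many distinct subpaths arise, because each vertex lies in only finitely many of the sets $Z(\varepsilon)$.
\end{proof}

Theorem \ref{t:TT} and Lemmas \ref{l:isometric}, \ref{l:limit} and \ref{l:expanding} together prove Proposition \ref{p:trees}.

\section{The Induction}\label{s:end}

Write $N=N_1*\dots*N_k*F_r$ with the $N_j$ one-ended, and call ${\rm rk}(N)=k+r$ the \emph{Grushko rank} of $N$. We prove Theorem \ref{Main} by induction on ${\rm rk}(N)$. The mapping torus of $\phi^m$ is the subgroup $\chi^{-1}(m\Z)$ of $G$, so Lemma \ref{l:exclude}(4) allows us to replace $\phi$ by a positive power at any stage.

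\subsection{Point stabilisers}

The following consequence of the index inequality is due to Gaboriau and Levitt \cite{GL} for free groups, and to Horbez \cite[Section 4.1]{Horbez} for free products.

\begin{theorem}\label{t:index}
Suppose that $N$ acts on an $\R$-tree $T$ with trivial arc stabilisers, that some element is hyperbolic, and that each $N_j$ fixes a point. Then there are only finitely many orbits of points with non-trivial stabiliser. Each such stabiliser is a free product of conjugates of some of the $N_j$ and a free group, and its Grushko rank is less than ${\rm rk}(N)$.
\end{theorem}

To see how this follows, note that the points in question lie in the minimal subtree. The index of a point $p$ of that subtree is $2\,{\rm rk}(N_p)+\nu(p)-2\ge0$, where $N_p$ is the stabiliser and $\nu(p)\ge1$ is the number of $N_p$-orbits of directions at $p$. The index inequality says that the sum of the indices, over orbits of points, is at most $2\,{\rm rk}(N)-2$. In particular each $N_p$ is a torsion-free hyperbolic group.

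\subsection{The one-ended case}

Suppose that $N$ is one-ended. Then $N$ is not free, so $\phi$ is an automorphism and $N=\ker\chi$. If $\phi$ has finite order in ${\rm Out}(N)$, then $G$ is virtually $N\times\Z$ and Theorem \ref{t:BSS} applies. So assume that it has infinite order.

If $N$ is a closed surface group, then by passing to a subgroup of finite index in $G$ we may assume that the surface is orientable and that $\phi$ preserves orientation. If $\phi$ is pseudo-Anosov, then $G$ is a one-ended hyperbolic group \cite{Thurston} and Theorem \ref{t:CGR} applies. Otherwise a power of $\phi$ preserves an essential simple closed curve. We replace $\phi$ by this power and let $T$ be the dual tree.

If $N$ is not a closed surface group, then it splits over $\Z$, because ${\rm Out}(N)$ is infinite \cite{Paulin,BF}. We let $T$ be Bowditch's canonical JSJ tree \cite{Bowditch}, which is then non-trivial.

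In both cases $T$ is a non-trivial minimal simplicial $N$-tree with cyclic edge stabilisers, and $\phi$ is induced by an automorphism of $T$. By Lemma \ref{l:BCC}, $T$ is a scaling tree with $\lambda=1$. Proposition \ref{p:main}, with $W=\emptyset$, shows that $G\smallsetminus N$ is excluded. Theorem \ref{t:CGR} and Lemma \ref{l:exclude}(2) show that $N\smallsetminus\{1\}$ is excluded. Hence so is $G\smallsetminus\{1\}$.

\subsection{The inductive step}

Suppose that $N$ has more than one end, and apply Proposition \ref{p:trees}.

If $\phi(N)$ lies in a proper free factor $N'$, then $\phi$ is not surjective, so $N$ is free. Since $N\subset tN't^{-1}$, the group $G$ is the mapping torus of $\phi|_{N'}$, and we are done by induction.

Otherwise, let $T$ be the tree that the proposition provides. By Proposition \ref{p:main}, the set consisting of the elements with $\chi\ne0$ and the elements of $N$ that are hyperbolic in $T$ is excluded. Every element of $\ker\chi$ is conjugate into $N$. So by Lemma \ref{l:exclude}, it remains to exclude the non-trivial elements of $N$ that fix a point of $T$.

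By Theorem \ref{t:index}, there are finitely many $N$-orbits of points $p\in T$ with $N_p\neq1$. Since $\phi(N_p)\subset N_{\psi(p)}$, the map $\psi$ induces a self-map of this finite set. Choose a point $p$ in each orbit that is periodic under this self-map, and write $\psi^m(p)=ap$ with $m\ge1$ and $a\in N$. Put $s=t^ma$. Then
\[
\phi_p(n)=s^{-1}ns=a^{-1}\phi^m(n)a
\]
defines an injective endomorphism of $N_p$. The subgroup $G_p=\langle N_p,s\rangle$ is the mapping torus of $\phi_p$. Indeed, every element of that mapping torus has the form $s^ins^{-j}$, and if such an element is trivial in $G$ then $i=j$ and $n=1$.

If $N$ is free, then so is $N_p$. If $\phi$ is surjective, then so is $\phi_p$, because $n$ fixes $p$ if and only if $\phi^m(n)$ fixes $\psi^m(p)$. Thus $(N_p,\phi_p)$ satisfies the hypotheses of Theorem \ref{Main}, and ${\rm rk}(N_p)<{\rm rk}(N)$. By induction, $G_p\smallsetminus\{1\}$ is excluded in $G_p$.

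Now let $n\in N\smallsetminus\{1\}$ fix a point $q\in T$. For large $j$ the orbit of $\psi^j(q)$ is periodic, so $t^{-j}nt^j=\phi^j(n)$ is conjugate into one of the finitely many groups $G_p$. By parts (1) and (2) of Lemma \ref{l:exclude}, the set of all such $n$ is excluded. This completes the proof of Theorem \ref{Main}.\qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{CorCyclic}]
The group $N$ has a non-trivial torsion-free characteristic subgroup $N_0$ of finite index, and $N_0\rtimes\Z$ has finite index in $N\rtimes\Z$. Apply Theorem \ref{Main} and Lemma \ref{l:exclude}(4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorExt}]
The set $H\smallsetminus N$ is excluded by Lemma \ref{l:exclude}(3). The preimage of an infinite cyclic subgroup of $Q$ has the form $N\rtimes\Z$, so $N\smallsetminus\{1\}$ is excluded by Theorem \ref{Main} and Lemma \ref{l:exclude}(2).
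\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH} N. Aubrun, N. Bitar and S. Huriot-Tattegrain, Strongly aperiodic SFTs on generalized Baumslag--Solitar groups, \textit{Ergodic Theory Dynam. Systems} {\bf 44} (2024); arXiv:2204.11492.

\bibitem{AK} N. Aubrun and J. Kari, Tiling problems on Baumslag--Solitar groups, \textit{Electron. Proc. Theor. Comput. Sci.} {\bf 128} (2013), 35--46.

\bibitem{BS} S. Barbieri and M. Sablik, A generalization of the simulation theorem for semidirect products, \textit{Ergodic Theory Dynam. Systems} {\bf 39} (2019); arXiv:1608.00357.

\bibitem{BSS} S. Barbieri, M. Sablik and V. Salo, Soficity of free extensions of effective subshifts, arXiv:2309.02620.

\bibitem{Berger} R. Berger, The undecidability of the domino problem, \textit{Mem. Amer. Math. Soc.} {\bf 66} (1966).

\bibitem{BF} M. Bestvina and M. Feighn, Stable actions of groups on real trees, \textit{Invent. Math.} {\bf 121} (1995), 287--321.

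\bibitem{BeH} M. Bestvina and M. Handel, Train tracks and automorphisms of free groups, \textit{Ann. of Math. (2)} {\bf 135} (1992), 1--51.

\bibitem{Bowditch} B.H. Bowditch, Cut points and canonical splittings of hyperbolic groups, \textit{Acta Math.} {\bf 180} (1998), 145--186.

\bibitem{BH} M.R. Bridson and A. Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{CP} D. Carroll and A. Penland, Periodic points on shifts of finite type and commensurability invariants of groups, \textit{New York J. Math.} {\bf 21} (2015), 811--822.

\bibitem{Cohen} D.B. Cohen, The large scale geometry of strongly aperiodic subshifts of finite type, \textit{Adv. Math.} {\bf 308} (2017), 599--626.

\bibitem{CG} D.B. Cohen and C. Goodman-Strauss, Strongly aperiodic subshifts on surface groups, \textit{Groups Geom. Dyn.} {\bf 11} (2017); arXiv:1510.06439.

\bibitem{CGR} D.B. Cohen, C. Goodman-Strauss and Y. Rieck, Strongly aperiodic subshifts of finite type on hyperbolic groups, \textit{Ergodic Theory Dynam. Systems} {\bf 42} (2022); arXiv:1706.01387.

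\bibitem{Cooper} D. Cooper, Automorphisms of free groups have finitely generated fixed point sets, \textit{J. Algebra} {\bf 111} (1987), 453--456.

\bibitem{CoP} M. Coornaert and A. Papadopoulos, \textit{Symbolic dynamics and hyperbolic groups}, Lecture Notes in Math. 1539, Springer, Berlin, 1993.

\bibitem{DV} W. Dicks and E. Ventura, \textit{The group fixed by a family of injective endomorphisms of a free group}, Contemp. Math. 195, Amer. Math. Soc., 1996.

\bibitem{EM} S.J. Esnay and E. Moutot, Aperiodic SFTs on Baumslag--Solitar groups, \textit{Theoret. Comput. Sci.} {\bf 917} (2022); arXiv:2004.02534.

\bibitem{FM} S. Francaviglia and A. Martino, Stretching factors, metrics and train tracks for free products, \textit{Illinois J. Math.} {\bf 59} (2015), 859--899.

\bibitem{GJLL} D. Gaboriau, A. Jaeger, G. Levitt and M. Lustig, An index for counting fixed points of automorphisms of free groups, \textit{Duke Math. J.} {\bf 93} (1998), 425--452.

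\bibitem{GL} D. Gaboriau and G. Levitt, The rank of actions on $\R$-trees, \textit{Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 28} (1995), 549--570.

\bibitem{Horbez} C. Horbez, The boundary of the outer space of a free product, \textit{Israel J. Math.} {\bf 221} (2017); arXiv:1408.0543.

\bibitem{Jeandel} E. Jeandel, Aperiodic subshifts of finite type on groups, arXiv:1501.06831.

\bibitem{Kari} J. Kari, A small aperiodic set of Wang tiles, \textit{Discrete Math.} {\bf 160} (1996), 259--264.

\bibitem{Mut} J.P. Mutanguha, The dynamics and geometry of free group endomorphisms, \textit{Adv. Math.} {\bf 384} (2021), 107714.

\bibitem{Paulin} F. Paulin, Outer automorphisms of hyperbolic groups and small actions on $\R$-trees, in \textit{Arboreal group theory}, MSRI Publ. 19, Springer, 1991, 331--343.

\bibitem{Thurston} W.P. Thurston, Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle, arXiv:math/9801045.

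\end{thebibliography}
\end{document}
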